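# Attracting chimeras of non-locally coupled Kuramoto–Sakaguchi oscillators in finite rings with stable synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of $N$ identical Kuramoto–Sakaguchi oscillators, each coupled equally to its $R$ nearest neighbors on either side. For phase lags $\alpha\in(0,\pi/2)$, complete synchronization is stable, and chimeras of finite rings are usually regarded as transients. Lee and Cho found a stable chimera numerically at $N=6$ by taking $\alpha>\pi/2$, which destabilizes complete synchronization. We prove that attracting chimeras exist at arbitrarily large $N$, even when complete synchronization is stable. For every $L\ge5$, every large $R$, $N=2LR$, and $\alpha$ in an interval of length proportional to $1/R$ just below $\pi/2$, an open set of initial conditions converges to periodic weak chimeras. In these states, $2L$ oscillators drift relative to all the others. For $N=10R$, one of them is an asymptotically stable periodic orbit.

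> In a chimera state, some members of a network of indistinguishable oscillators stay coherent while others drift away from them. In simulations of finite rings with attractive sinusoidal coupling, such states typically end in complete synchronization. We show that this collapse is not inevitable. The unmodified model has chimera attractors that coexist with the synchronized state in rings of arbitrarily large size.

## I. INTRODUCTION

Chimera states were discovered in non-locally coupled arrays [1,2], and rings of Kuramoto–Sakaguchi oscillators [3] became their standard model. Wolfrum and Omel'chenko [4] found numerically that the chimeras of finite rings with attractive coupling are chaotic transients. Ashwin and Burylko [5] then defined weak chimeras, in which some oscillators share a mean frequency and others do not. They proved that attracting examples exist in modular networks with a second coupling harmonic, and suggested that this harmonic may be needed for bistability with complete synchronization.

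Several studies have sought stable finite chimeras with purely sinusoidal coupling. They occur in two small populations with unequal coupling strengths [6,7]. In the six-oscillator ring, weak chimeras have been analyzed within invariant subspaces [5,8]. Lee and Cho [9] gave numerical evidence for a periodic, neutrally stable chimera of that ring with $\alpha>\pi/2$, and attributed its persistence to the instability of complete synchronization. For $\alpha<\pi/2$, Suda and Okuda [10] extrapolated simulated lifetimes at $N=30$ and inferred that they diverge near $\pi/2$. To our knowledge, no proof of an attracting chimera in the ring of Ref. [4] has been given.

In this paper, we give such a proof. Compared with Ref. [9], the result covers infinitely many ring sizes and arbitrarily many drifting oscillators, establishes asymptotic stability, and does not require complete synchronization to be unstable. We use the quotient and transverse decomposition of cluster synchronization [9,11]. We also view phase slips as spikes of excitable units, as in Ref. [12], with the quadratic normal form of Ref. [13].

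In Sec. II, we state the result and analyze a three-cluster quotient. In Sec. III, we derive the return map of the full ring. In Sec. IV, we construct its attractor, and in Sec. V, we discuss the scope of the result.

## II. A CHIMERA STATE IN A FINITE RING

### A. The model and the main result

In a rotating frame and with unit coupling strength, the ring obeys

$$\dot\phi_i=\sum_{0<|j-i|\le R}\sin(\phi_j-\phi_i+\alpha),\qquad i\in\mathbb Z_N. \tag{1}$$

Periodicity and stability always refer to phase differences. At complete synchronization, the Jacobian is $-\cos\alpha$ times the graph Laplacian, so this state is exponentially stable for $0<\alpha<\pi/2$.

**Theorem.** *For each integer $L\ge5$ there are $R_0$ and $\delta_0>0$ with the following property. If*

$$R\ge R_0,\qquad N=2LR,\qquad \frac\pi2-\frac{\delta_0}{R}<\alpha<\frac\pi2,$$

*then Eq. (1) has a compact, asymptotically stable invariant set $\mathcal T$ such that:*

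*(a) On $\mathcal T$, the $N-2L$ oscillators whose indices are not multiples of $R$ stay within $1/R$ of one another. The other $2L$ oscillators share a mean frequency that is lower than that of the first group by an amount between 4 and 6. No three of these $2L$ oscillators are phase synchronized.*

*(b) Every solution starting near $\mathcal T$ converges to a periodic orbit in $\mathcal T$. At least one of these orbits is Lyapunov stable.*

*(c) If $L=5$, at least one of them is asymptotically stable.*

The proof has three steps. (i) We find a three-cluster periodic solution that is very weakly unstable within its quotient. (ii) We show that the slow drift away from it leads to a supercritical transverse bifurcation. (iii) We show that the resulting pattern stops the drift.

### B. Partition of the ring into three clusters

We call the oscillators $x_k=\phi_{kR}$, $k\in\mathbb Z_{2L}$, *drifters*, and the others the *background*. We set

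$$M=2R-2,\qquad \epsilon=\cot\alpha,\qquad B=M\epsilon .$$

After another rotation and a rescaling of time by $\sin\alpha$, the coupling function is

$$g(x)=\cos x-1+\epsilon\sin x .$$

Each background oscillator is coupled to $M$ background oscillators, one even drifter and one odd drifter. Drifter $k$ is coupled to drifters $k\pm1$ and to a set $I_k$ of $M$ background oscillators. The background, the even drifters and the odd drifters can therefore form clusters with phases $\theta$, $\theta+u$ and $\theta+v$, where

$$\begin{aligned}\dot\theta&=g(u)+g(v),\\ \dot u&=Mg(-u)+2g(v-u)-\dot\theta,\\ \dot v&=Mg(-v)+2g(u-v)-\dot\theta .\end{aligned}\tag{2}$$

For $R=2$, this is a case of the planar system of Ref. [6].

Throughout, $L$ is fixed and norms are maximum norms. Constants in $O(\cdot)$ do not depend on $M$, and $o(1)$ tends to zero uniformly as $M\to\infty$. We let parameters and initial data range over a small *complex* polydisc whose radius does not depend on $M$. Uniform estimates can then be differentiated by Cauchy's inequalities.

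### C. Periodic solutions of the quotient dynamics

Define

$$X=\cot\frac u2,\quad W=Mv+B,\quad F(W)=-\tfrac12(W^2-B^2),\quad \zeta(t)=(1+M^2|t|^2)^{-1/2}.$$

We label solutions by $w$, where $u(0)=\pi$ and $W(0)=w$. We have $g(\pm u)=-2(1\mp\epsilon X)/(1+X^2)$. As long as $W$ is bounded and $|1+X^2|\asymp\zeta^{-2}$, Eq. (2) gives

$$\dot X=M+BX+O(1),\qquad \frac{d}{dt}(W-u)=F(W)+O(\zeta),\qquad M\dot\theta=\dot u+O(\zeta).\tag{3}$$

Since $\int\zeta\,|dt|=O(M^{-1}\ln M)$, Gronwall's inequality along rays shows that these conditions persist, for small $|B|$ and $|w|$, in the domain

$$|\mathrm{Re}\,t|\le \frac{3}{2\pi},\qquad |\mathrm{Im}\,t|\le\tfrac14\left(M^{-1}+|\mathrm{Re}\,t|\right).$$

There, $u=\pi-2\arctan X$, $\sin u=O(\zeta)$ and $|\dot u|\asymp M\zeta^2$. Thus $u$ slips by $-2\pi$ within a time of order $1/M$.

As $M\to\infty$, both $W$ and $Mu+B$ (with $u$ reduced modulo $2\pi$) converge for $t\ne0$ to solutions of $\dot W=F(W)$. The first jumps from $w+\pi$ to $w-\pi$ at $t=0$, and the second is $B\coth(Bt/2)$. We write $W_k$ for the limit that belongs to drifter $k$. At $B=w=0$, the limiting motion has period $4/\pi$, and $W_k=2/t'$, where $t'\in[-2/\pi,2/\pi]$ is the time measured from the nearest slip of drifter $k$.

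The solution crosses $u+v=2\pi$ and $u+v=0$ transversally, at times $t_-\approx-1/\pi$ and $t_+\approx1/\pi$. The symmetry $(u,v)\mapsto(v+2\pi,u)$ takes the second line to the first and gives the solution a new label $\tilde H(w)$. In the limit, $v$ slips when $B\coth(Bt/2)=\pi-w$, so $\tilde H(w)=-w+o(1)$. Hence $\tilde H$ has a unique fixed point $w_*(B)=o(1)$, analytic in $B$. The full return map of the quotient is $H=\tilde H\circ\tilde H$.

At $B=0$, Eq. (2) is reversible under $(u,v,t)\mapsto(-v,-u,-t)$. The solution through $(\pi,0)$ therefore reaches $(0,-\pi)$ at time $2t_+$. Thus $w_*(0)=0$, and so $w_*(B)=o(1)B$.

We need $H$ to much higher accuracy. The planar field $f=(\dot u,\dot v)$ satisfies

$$\operatorname{div}f=-(M-1)(\sin u+\sin v)-\epsilon\left[(M+1)(\cos u+\cos v)+4\cos(u-v)\right],$$

$$\frac{d}{dt}\ln\sin^2\frac{u-v}2=-M(\sin u+\sin v)-\epsilon\left[M(\cos u+\cos v)+4+4\cos(u-v)\right].$$

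With $\varrho=[\sin^2\frac{u-v}{2}]^{-(M-1)/M}$, we obtain the exact identity

$$\varrho^{-1}\operatorname{div}(\varrho f)=\epsilon\left[4-2\cos u-2\cos v-\frac4M\bigl(1+\cos(u-v)\bigr)\right].$$

Each slip contributes $(2\pi+o(1))/M$ to the time integral of $1-\cos u$ or $1-\cos v$. The integral of the right-hand side over one return is therefore

$$E(w)=\frac{B}{M^2}\bigl(8\pi-8T+o(1)\bigr),\qquad T=\frac4\pi+O(|B|+|w|)+o(1),$$

where $T$ is the return time. Let $\varpi(w)\,dw$ be the flux of $\varrho f$ through the section, normalized so that $\varpi=1+O(|B|+|w|)+o(1)$. Liouville's formula reads $\varpi(H)H'=\varpi e^{E}$. Integrating it from $w_*$ gives

$$H(w)-w=\frac{8B}{\pi M^2}(w-w_*)\left[\pi^2-4+O(|B|+|w|)+o(1)\right].\tag{4}$$

## III. RETURN MAP OF THE FULL RING

For a function $b$ on the background, let $\bar b_k$ be its mean over $I_k$. Let $(\mathcal Lb)_j$ be $b_j$ minus its mean over the $M$ background neighbors of $j$. We write $\mathbf 1_k$ for the indicator of $I_k$ and set $\Lambda_k(j)=(1-|j-kR|/R)_+$. For a sequence indexed by the drifters, we write

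$$\hat a_k=\tfrac12(a_{k+1}+a_{k-1}),\qquad D_k=a_{k+1}-a_{k-1}.$$

If $k$ and $l$ have opposite parity, $\mathcal L\mathbf 1_k$ is antisymmetric about $lR$ on $I_l$, so

$$\overline{(\mathcal L\mathbf 1_k)}_l=0.\tag{5}$$

### A. Passage through one phase slip

In this subsection, $k$ is even and $l$ is odd. We give each even drifter its own clock by writing $u_k=u(t+a_k/M)$, and likewise for $v_k$ and $\theta_k$. A prime denotes the derivative of the quotient solution at the shifted time. We introduce coordinates $(a_k,\beta_j,\eta_l)$ by

$$\phi_j=\theta_k+\frac{\beta_j}{M^2}\ \ (j\in I_k),\qquad x_k=\bar\phi_k+u_k,\qquad x_l=\bar\phi_l+\hat v_l+\frac{\eta_l}{M^2}.\tag{6}$$

We follow the broken line from $t_-$ through $0$ to $t_+$, and assume for now that all coordinates have modulus at most $1/8$. Put $p_l=u_{l+1}-u_{l-1}=O(\zeta^2)$. By Eq. (3), both $\theta_{l+1}-\theta_{l-1}$ and $v_{l+1}-v_{l-1}$ equal $p_l/M+O(M^{-2})$. We claim that

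$$\begin{aligned}
\dot\beta&=e+O(\zeta),\\
\dot a_k&=\frac{B\,\overline{(\mathcal L\beta)}_k}{Mu_k'}+O(M^{-1}),\\
\dot\eta_l&=-W\eta_l-\bar e_l-Mp_l(\sin u_{l+1}-\sin u_{l-1})-F(W)\dot{\hat a}_l+O(\zeta),
\end{aligned}\tag{7}$$

where

$$e=-B\mathcal L\Big[\beta+M\sum_k(u_k-u)\mathbf 1_k\Big]-\frac M4\sum_l p_l^2\Lambda_l .$$

*Background.* Let $j\in I_k\cap I_l$. Its background neighbors lie in $I_k$, except for $R\Lambda_l(j)$ sites beyond drifter $l$. The phases of these sites differ from $\phi_j$ by $\pm p_l/M+O(M^{-2})$. Expanding $g$ to second order shows that the background contributes $M^{-2}(e_j+O(\zeta))$ to $\dot\phi_j$.

Next, $x_k-\phi_j=u_k+O(M^{-2})$ and $x_l-\phi_j=v_k+O(\zeta/M)$. At these arguments, $g'$ is $O(\zeta)$ and $O(1/M)$, respectively. Hence

$$\dot\phi_j=\theta_k'+M^{-2}\bigl(e_j+O(\zeta)\bigr).\tag{8}$$

*Even drifters.* In the sum over $I_k$, the terms linear in $\beta_j-\bar\beta_k$ cancel, which leaves $Mg(-u_k)+O(M^{-3})$. The two neighboring drifters contribute $2g(v_k-u_k)+O(\zeta^2/M)$. Subtracting the mean of Eq. (8) gives

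$$u_k'\dot a_k=-\bar e_k/M+O(\zeta^2).$$

Since $e=-B\mathcal L\beta+O(M\zeta^2)$, this yields the second line of Eq. (7). It also shows that $u_k'\dot a_k$ and $M\theta_k'\dot a_k$ are $O(\zeta)$. Equation (8) then yields the first line.

*Odd drifters.* On the two halves of $I_l$, we have $\phi_j-x_l=-v_{l\pm1}+d_j$, where

$$d_j=\pm p_l/M+O(M^{-2}),\qquad \sum_j d_j=-\eta_l/M .$$

The two values $g'(-v_{l\pm1})$ have mean $(W+O(\zeta))/M$ and deviate from it by $\pm p_l/(2M)+O(M^{-2})$. Up to $O(\zeta/M^2)$, the terms of first order in $d_j$ thus sum to $-W\eta_l/M^2+p_l^2/(2M)$. Those of second order sum to $-p_l^2/(2M)$.

Moreover, $x_{l\pm1}-x_l=u_{l\pm1}-v_{l\pm1}\pm p_l/M+O(M^{-2})$. The two even neighbors therefore contribute

$$\sum_\pm g(u_{l\pm1}-v_{l\pm1})-\frac{p_l}{M}(\sin u_{l+1}-\sin u_{l-1})+O(\zeta/M^2).$$

We subtract the mean of Eq. (8) and use $Mv_k'=u_k'+F(W)+O(\zeta)$. This gives the third line of Eq. (7).

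Because $\int M\zeta^2|dt|=O(1)$, Gronwall's inequality confirms the bound $1/8$ for initial data in a small polydisc independent of $M$.

We now let $M\to\infty$ in the integral form of Eq. (7). The remainders have integral $o(1)$, and the $a_k$ are uniformly Lipschitz. Terms of size $M\zeta^2$ become jumps at $t=0$. They are evaluated with the profile $u_0(X)=\pi-2\arctan X$, for which

$$\int u_0'\,dX=-2\pi,\qquad \int u_0'^2\,dX=2\pi,\qquad \int u_0'^2\cos u_0\,dX=-\pi .$$

Define $a_l=\hat a_l+\eta_l/F(W)$ for $t\ne0$. Between slips, the limiting equations for drifters $m$ of either parity are

$$\dot\beta=-B\mathcal L\beta,\qquad \dot a_m=\frac{B\,\overline{(\mathcal L\beta)}_m}{F(W_m)}.\tag{9}$$

At the slip, the $a_k$ are continuous, and

$$\begin{aligned}
\beta^+&=\beta^-+2\pi B\mathcal L\sum_k a_k\mathbf 1_k-\frac\pi2\sum_lD_l^2\Lambda_l+O(D^4),\\
a_l^+-\hat a_l&=\frac{F(w+\pi)(a_l^--\hat a_l)+\frac{5\pi}{4}D_l^2+O(D^4)}{F(w-\pi)} .
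\end{aligned}\tag{10}$$

The coefficient $5\pi/4$ is the sum of $\pi/4$ from $-\bar e_l$, where we used Eq. (5), and $\pi$ from the sine term. The solution of Eq. (7) at $t_+$ differs from that of Eqs. (9) and (10) by $o(1)$, uniformly on the polydisc. The next slip is identical, with the parities exchanged and $w$ replaced by $-w+o(1)$.

### B. Expansion of the return map

At $t_\pm$, the coordinates $(a,\beta)$ agree up to $o(1)$ with the linear coordinates

$$\phi_j=\theta+\frac{\beta_j}{M^2},\qquad x_k=\bar\phi_k+\begin{cases}u+\dot u\,a_k/M,&k\text{ even},\\ v+\dot v\,a_k/M,&k\text{ odd}.\end{cases}\tag{11}$$

We now let $\theta,u,v$ denote cluster means and take the section $u+v=2\pi$. A point of the section is specified by the label $w$ of $(u,v)$ and by $y=(a,\beta)$. Here $\beta$ has mean zero, and $a$ has mean zero on each parity.

After two slips, $a$ acquires means $a_{\rm e}$ and $a_{\rm o}$ on the even and odd drifters. Their common part is a time shift of order $1/M$, which changes $y$ by $o(1)$. Their difference advances $W$ relative to $u$ and so changes the label. The return map thus has the form

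$$w\mapsto H(w)+M^{-1}\chi,\qquad y\mapsto Y,\qquad \chi=F(w+\pi)(a_{\rm o}-a_{\rm e})+o(1),$$

where $Y$ is given by Eqs. (9) and (10), up to $o(1)$, with the means removed.

The map has three exact properties.

1. It commutes with the dihedral group generated by $i\mapsto i+2R$ and $i\mapsto-i$.
2. We have $Y=0$ at $y=0$, and $\chi=O(\|y\|^2)$. Indeed, along a quotient solution the transposed Jacobian preserves cluster-constant vectors, so the Jacobian preserves vectors with zero cluster means.
3. We have $\partial_yY=\mathrm{Id}$ at $B=w=y=0$. Along this periodic solution, all phase differences are odd in $t$ modulo $2\pi$, so the Jacobian is odd in $t$. Its fundamental matrix is then even in $t$, and the monodromy is the identity.

At $B=w=0$, we have $\oint dt/F(W_k)=-8/(3\pi^3)$. Also, $F(w+\pi)/F(w-\pi)=1+4w/\pi+\cdots$. By Cauchy's inequalities, the terms of degree two in $(B,w,y)$ are therefore, up to $o(1)$ in their coefficients,

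$$\begin{aligned}
\Delta\beta&=-\frac{4B}{\pi}\mathcal L\beta+2\pi B\mathcal L\sum_ka_k\mathbf 1_k-\frac\pi2\sum_kD_k^2\Lambda_k,\\
\Delta a_k&=-\frac{8B}{3\pi^3}\overline{(\mathcal L\beta)}_k-(-1)^k\frac{4w}{\pi}(a_k-\hat a_k)-\frac5{2\pi}D_k^2,\\
\chi&=\frac{5\pi}4\left(\langle D^2\rangle_{\rm o}-\langle D^2\rangle_{\rm e}\right).
\end{aligned}$$

Sums now run over all drifters, and brackets denote means over one parity. Higher-order terms are bounded uniformly in $M$.

For real $B>0$, we rescale by

$$a=-8Bc,\qquad \beta=4\pi^2Bb,\qquad w=w_*-B\sigma,\qquad h=4B/\pi .$$

From now on, $y=(b,c)$, $D_k=c_{k+1}-c_{k-1}$ and $S=\sum_kc_k\mathbf 1_k$. We call a quantity *small* if it is $o(1)+O(B)$. Together with Eq. (4), the return map becomes

$$\begin{aligned}
\Delta b&=h\Big[-\mathcal L(b+S)-2\sum_kD_k^2\Lambda_k+\cdots\Big],\\
\Delta c_k&=h\Big[\tfrac13\overline{(\mathcal Lb)}_k+(-1)^k\sigma(c_k-\hat c_k)+5D_k^2+\cdots\Big],
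\end{aligned}\tag{12}$$

$$\Delta\sigma=\frac{h}{M^2}(2\pi^2-8+\cdots)\sigma+\frac hM\Big[20\pi^2\big(\langle D^2\rangle_{\rm e}-\langle D^2\rangle_{\rm o}\big)+\cdots\Big].\tag{13}$$

Means are removed in Eq. (12). The omitted terms are analytic and small on the complex unit ball. Those in Eq. (12) vanish at $y=0$, and the last one in Eq. (13) is small times $\|y\|^2$.

## IV. STABILITY OF THE CHIMERA STATE

To obtain estimates independent of $M$, we work in one fixed space. We give each background site an interval of length $1/(R-1)$. Then $b$ is a step function on $\mathbb R/2L\mathbb Z$, and drifter $k$ sits at position $k$. Let $\Pi$ denote averaging over these intervals. We extend Eqs. (12) and (13) to $b\in L^\infty$ by evaluating them at $\Pi b$ and adding $-h(b-\Pi b)$ to $\Delta b$. The step functions form an attracting invariant subspace, so this creates no new recurrent dynamics.

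Up to a small error, the brackets in Eq. (12) are now a vector field independent of $M$ and $B$, with

$$\mathcal Lb(x)=b(x)-\tfrac12\int_{x-1}^{x+1}b,\qquad I_k=(k-1,k+1),\qquad \Lambda_k=(1-|x-k|)_+ .$$

Direct integration gives

$$\bar S_k=c_k+\hat c_k,\qquad \overline{(\mathcal LS)}_k=\tfrac18(2c_k-c_{k+2}-c_{k-2}).\tag{14}$$

We analyze this limiting field in Secs. IV A and IV B.

### A. Transverse spectrum

The linearization at $y=0$ differs from $-\mathrm{Id}$ by a compact operator. For $\mathrm{Re}\,\lambda\ge0$, we eliminate $b=-(\lambda+\mathcal L)^{-1}\mathcal LS$ from its eigenvalue equation.

If $c_k=e^{i\kappa k}$, then $S=\sum_{q}2(\sin q/q)e^{iqx}$, with $q$ running over $\kappa+2\pi\mathbb Z$. Put

$$\ell_q=1-\frac{\sin q}q,\qquad m_q=\frac{2\sin^2q}{q^2},\qquad f_\kappa(\lambda)=\lambda+\frac13\sum_{q}\frac{m_q\ell_q^2}{\lambda+\ell_q}.$$

Equation (14) gives $\sum m_q=1+\cos\kappa$ and $\sum m_q\ell_q=\frac12\sin^2\kappa$.

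For $c_k=(P+(-1)^kQ)e^{i\kappa k}$, with $\kappa=\pi/L,\dots,(L-1)\pi/L$, the eigenvalue equation is

$$f_\kappa P=\sigma(1+\cos\kappa)Q,\qquad f_{\kappa+\pi}Q=\sigma(1-\cos\kappa)P .$$

Hence the eigenvalues are the roots of

$$f_\kappa(\lambda)f_{\kappa+\pi}(\lambda)=\sigma^2\sin^2\kappa.\tag{15}$$

If $\mathrm{Re}\,\lambda\ge0$ and $\mathrm{Im}\,\lambda>0$, both factors lie in the open first quadrant, because $\frac13\sum m_q\le\frac23$. Their product is then not real, so Eq. (15) has no such root. For real $\lambda\ge0$, both factors increase from $\frac16\sin^2\kappa$, and their derivatives at zero sum to $4/3$.

From now on, we fix

$$\kappa=\frac\pi L,\qquad s=\sin\kappa,\qquad \tau=\tan\frac\kappa2,\qquad \sigma_0=\frac s6 .$$

At $\sigma=\sigma_0$, the spectrum lies in the open left half-plane except for a double zero eigenvalue. This eigenvalue crosses zero with speed $\lambda_1=3s/2>0$ as $\sigma$ increases. Its eigenvectors are

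$$c_k=\rho\,(1+(-1)^k\tau)\cos\vartheta_k,\qquad b=-S,\qquad \vartheta_k=\kappa k+\varphi.\tag{16}$$

The dihedral group acts on $z=\rho e^{i\varphi}$ by rotation through $2\pi/L$ and by conjugation. Every equivariant analytic map of this plane has the form

$$f_1z+f_2\bar z^{L-1},\tag{17}$$

where $f_1$ and $f_2$ are real invariant functions [14]. For $L\ge5$, there is thus no quadratic term, and the only cubic term is a real multiple of $|z|^2z$.

### B. Direction of the bifurcation

At an equilibrium, $\mathcal Lb=-\mathcal LS-2\sum_kD_k^2\Lambda_k+\text{const}$. Write $A_k=D_k^2$. The mean of $\sum_lA_l\Lambda_l$ over $I_k$ is $\frac12(A_k+\hat A_k)$. Six times the equation for $c$ therefore reads, modulo constants on each parity,

$$\tfrac14(c_{k+2}-2c_k+c_{k-2})+6\sigma(-1)^k(c_k-\hat c_k)+2(14A_k-\hat A_k)=0.\tag{18}$$

We expand about Eq. (16) in powers of $\rho$, with $\sigma=\sigma_0+\sigma_2\rho^2+\cdots$. Let $C=\cos2\kappa$ and $\Gamma=2s^2(1+\tau^2)$. To leading order,

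$$D_k=-2\rho s(1-(-1)^k\tau)\sin\vartheta_k,\qquad A_k=\rho^2\Gamma(1-(-1)^ks)(1-\cos2\vartheta_k).\tag{19}$$

The second-order correction to $c_k$ is $\rho^2(P_2+(-1)^kQ_2)\cos2\vartheta_k$, where

$$\begin{aligned}-\sin^2(2\kappa)P_2+s(1+C)Q_2&=2\Gamma(14-C),\\ s(1-C)P_2-\sin^2(2\kappa)Q_2&=-2\Gamma s(14+C).\end{aligned}$$

The solution is

$$P_2=\frac{\Gamma(3C-14)}{s^2(1+2C)},\qquad Q_2=\frac{2\Gamma C(16+C)}{s(1+C)(1+2C)} .$$

The third-order part of $A_k$ is then

$$4\rho^3s\sin2\kappa\,\bigl[P_2+\tau Q_2-(-1)^k(Q_2+\tau P_2)\bigr](\cos\vartheta_k-\cos3\vartheta_k).$$

The third harmonic is not resonant for $L\ge5$. In the coordinates $(P,Q)$, the left null vector is $(\tau,1)$. The solvability condition is therefore

$$12(1-\cos\kappa)\,\sigma_2=\frac{16s\cos\kappa\,\sin2\kappa}{1+\cos\kappa}\,(sP_2+15Q_2),$$

which gives

$$\sigma_2=\frac{4\Gamma\,(33C^2+469C-14)}{3s(1+2C)}>0.\tag{20}$$

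Positivity holds because $C\ge\cos(2\pi/5)>0.3$. The bifurcation is thus supercritical, with cubic term $-\gamma|z|^2z$, where $\gamma=\lambda_1\sigma_2>0$.

### C. An attracting circle of the return map

We return to large finite $M$ and small $B>0$. The bracket in Eq. (12) is a small equivariant perturbation of the limiting field. Its two critical eigenvalues therefore remain real and equal, and they vanish at some $\sigma_c$ close to $\sigma_0$.

Let $\mathcal J$ and $\mathcal Q$ be the exact linear and quadratic parts of this bracket at $\sigma_c$. We identify $\ker\mathcal J$ equivariantly with the complex plane. By Eq. (17), $\mathcal Q(Z,Z)$ lies in the stable spectral subspace whenever $Z\in\ker\mathcal J$. With $\xi$ in that subspace, we put

$$\sigma=\sigma_c+\frac\mu M,\qquad y=M^{-1/2}Z-M^{-1}\mathcal J^{-1}\mathcal Q(Z,Z)+M^{-5/4}\xi .$$

Set $\varepsilon=h/M$. Taylor expansion of Eqs. (12) and (13) gives

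$$\begin{aligned}
\Delta Z&=\varepsilon\left[\lambda_1\mu Z-\gamma|Z|^2Z+\cdots\right],\\
\Delta\mu&=\varepsilon\left[\nu_1-\nu_2|Z|^2+\cdots\right],\\
\Delta\xi&=h\left[\mathcal J\xi+\cdots\right].
\end{aligned}\tag{21}$$

Here $\nu_1=(2\pi^2-8)\sigma_0>0$, and Eq. (19) gives $\nu_2=40\pi^2s\Gamma>0$. The truncation errors in the brackets are $O(M^{-1/4})$, and the errors in the coefficients are small. All omitted terms are therefore small in $C^1$ on bounded sets.

The leading part of Eq. (21) has a circle of fixed points,

$$|Z|^2=\rho_0^2=\nu_1/\nu_2,\qquad \mu=\mu_0=\gamma\rho_0^2/\lambda_1,\qquad \xi=0 .$$

In the variables $(|Z|,\mu)$, the Jacobian of the brackets has trace $-2\gamma\rho_0^2<0$ and determinant $2\lambda_1\nu_2\rho_0^2>0$. The circle is thus normally attracting.

We now show that it persists, uniformly in $M$ and $B$. Write $\varphi=\arg Z$ and $n=(|Z|-\rho_0,\mu-\mu_0,\xi)$. Choose adapted norms for the two stable linear blocks, and let $\|n\|$ be their maximum. In a fixed thin tube $\|n\|\le d$, the leading part contracts the two blocks at rates proportional to $\varepsilon$ and $h\ge\varepsilon$. Each remainder is small relative to the rate of its own block.

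Consequently, for $M$ large and $B$ below a fixed bound $B_0$, the tube is mapped into its interior. Moreover, there is a fixed $K>0$ such that the images of two points at distance $m=\max(\|\delta n\|,|\delta\varphi|)$ satisfy

$$\|\delta n_{\rm new}\|\le(1-4K\varepsilon)m,\qquad |\delta\varphi_{\rm new}-\delta\varphi|\le K\varepsilon m .$$

These are the estimates needed for the graph transform [15]. They show that graphs $n(\varphi)$ with Lipschitz constant at most one are mapped to such graphs. They also show that vertical distances to these graphs shrink by the factor $1-3K\varepsilon$. Hence there is a unique invariant graph, and it attracts the whole tube exponentially. On this graph, the inverse map has Lipschitz constant at most $(1-K\varepsilon)^{-1}$. The attraction is faster than this, so every orbit in the tube is asymptotic to an orbit on the graph.

We define $\mathcal T$ as the union of the solutions of Eq. (1) through this circle, and take $\delta_0=B_0/4$. The set $\mathcal T$ is compact and asymptotically stable.

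### D. Periodicity and desynchronization

*Proof of (a).* During each return, every drifter loses exactly one turn relative to the background. The frequency difference in Eq. (1) is $2\pi\sin\alpha/T$, which is close to $\pi^2/2$ and hence lies between 4 and 6. The existence of mean frequencies follows from (b) below. By Eq. (6), the spread of the background is a small multiple of $1/M$ at all times, so it is less than $1/R$.

Even and odd drifters slip at different times, so they are not synchronized with each other. On the section, $M\dot u$ and $M\dot v$ are close to $-2\pi^2$. Equations (11), (14) and (16) then show that the deviation of $x_k$ from its cluster mean is proportional, up to an error that is small relative to $\rho$, to

$$3c_k-\hat c_k=\rho\left[3(1\pm\tau)-(1\mp\tau)\cos\kappa\right]\cos\vartheta_k .$$

The bracket is positive for both parities, since $\tau<1/3$. Among $L$ equally spaced angles, no three have the same cosine, and by compactness this holds with a margin uniform in $\varphi$. Hence no three drifters are synchronized.

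*Proof of (b).* The map on the invariant circle is a homeomorphism close to the identity. It commutes with $\varphi\mapsto-\varphi$, so it fixes $\varphi=0$, and each of its orbits converges to a fixed point. Fixed points of the return map are periodic orbits of the phase differences.

The equation $\Delta n=0$ determines $n$ analytically in terms of $\varphi$. The fixed points are therefore the zeros of one real-analytic function of $\varphi$. If they fill the circle, each is Lyapunov stable. Otherwise they are finite in number. In that case the displacement along the circle, which is odd, changes from positive to negative at one of them, and that point is asymptotically stable.

*Proof of (c).* Let $L=5$. By Eq. (17), the Lyapunov–Schmidt equation for $\Delta y=0$ is $f_1z+f_2\bar z^4=0$. If $f_2\ne0$, all its nonzero solutions satisfy $\mathrm{Im}\,z^5=0$, so there are finitely many fixed points on the circle. By continuity, it suffices to show that $f_2(0)\ne0$ for Eq. (18) at $\sigma_0$.

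Only pure powers $z^je^{ij\kappa k}$ contribute to this coefficient. Let $c^{(j)}$, $D^{(j)}$ and $A^{(j)}$ be the pairs of their amplitudes on even and odd sites, multiplied componentwise. Put $s_j=\sin j\kappa$ and $C_j=\cos j\kappa$. Then $D^{(j)}$ is $2is_j$ times $c^{(j)}$ with its entries exchanged. For $j=2,3$, Eq. (18) gives

$$c^{(j)}=\frac{2}{s_j^2(s_j^2-s^2)}\begin{pmatrix}s_j^2+s&-sC_j\\ sC_j&s_j^2-s\end{pmatrix}\begin{pmatrix}14&-C_j\\-C_j&14\end{pmatrix}A^{(j)} .$$

We start from $c^{(1)}=(1+\tau,1-\tau)$ and use $A^{(2)}=(D^{(1)})^2$ and $A^{(3)}=2D^{(1)}D^{(2)}$. Up to positive factors, we find

$$c^{(2)}\approx-(4.27,\ 8.80),\qquad c^{(3)}\approx(141,\ 10.3).$$

Hence both entries of $A^{(4)}=2D^{(1)}D^{(3)}+(D^{(2)})^2$ are negative. Since $C_4<0$, both entries of the forcing term at $j=4$ are negative as well. The left null vector at $j=4$ is $(\cos\kappa,\,1-s)$, whose entries are positive. The projection is therefore nonzero, and so is $f_2(0)$. This completes the proof. ∎

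## V. DISCUSSION

Every periodic orbit in $\mathcal T$ is a weak chimera in the sense of Ref. [5], since it has two groups of oscillators with different mean frequencies. These states attract an open set of initial conditions while complete synchronization is exponentially stable. On the unweighted ring, stable chimeras therefore require neither a second harmonic nor the avoidance of complete synchronization. Because the trapping region is mapped into its interior, the drift also persists under sufficiently small changes of the natural frequencies and couplings.

The stabilizing mechanism is a negative feedback. By Eq. (4), the three-cluster solution slowly loses the balance between its even and odd slips. This imbalance desynchronizes drifters of equal parity, and by Eq. (13) the desynchronization stops the imbalance from growing. The attractor thus depends on the drifters leaving their clusters.

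The theorem has several limits. The drifters are isolated sites that make up a fraction $1/R$ of the ring, a pattern also called a solitary state [16]. The coherent group is frequency locked and nearly in phase, but we do not claim that it is exactly in phase. We have not estimated $R_0$, $\delta_0$ or the size of the basin. The result is therefore compatible with the collapse of the chaotic chimeras simulated in Ref. [4], and it does not decide the stability of the particular six-oscillator orbit of Ref. [9]. We leave open whether these rings have attractors with a contiguous incoherent domain of macroscopic size.
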